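\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\RES}{RES}
\DeclareMathOperator{\vc}{vc}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\nxt}{next}
\newcommand{\A}{\mathfrak A}
\newcommand{\B}{\mathfrak B}
\newcommand{\fl}[1]{\textsf{#1}}
\newcommand{\demo}{\hfill$\triangle$}

\begin{document}

\title{No Complexity Dichotomy for the Resilience of\\ Unions of Conjunctive Queries under Set Semantics}
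\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The resilience of a query in a database is the least number of facts whose deletion makes the query false. For several classes of queries the associated decision problem is known to be in P or NP-complete, and a general classification has been sought for a decade. We show that under set semantics no such classification exists for unions of conjunctive queries. If $\mathrm P\neq\mathrm{NP}$, then some union of self-join-free conjunctive queries with at most four atoms each has an NP-intermediate resilience problem, and neither the tractable nor the NP-complete queries are recursively enumerable. Under the Exponential Time Hypothesis, the running time $2^{\Theta(\log^k N)}$ occurs for every $k\geq 2$. We prove this by reducing resilience to a valued constraint satisfaction problem over two elements and eliminating its submodular part by linear programming. The size of the remaining part is governed by an arbitrary linear-space Turing machine, which we compile into the query.
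\end{abstract}

\section{Introduction}
In a \emph{resilience problem} a Boolean query $\mu$ is fixed, and the input consists of a relational database and a number $u$; the question is whether $\mu$ can be made false by deleting at most $u$ facts. Vertex cover, triangle deletion, and many cut problems are of this form. The problem was introduced by Freire, Gatterbauer, Immerman, and Meliou~\cite{FGIM15} under \emph{set semantics}, where a database is a set of facts and every deletion costs one. Under \emph{bag semantics}, facts have multiplicities that act as weights.

The central question of the area is how the complexity depends on $\mu$, and in particular whether it is always in P or NP-complete. Under set semantics this dichotomy holds for self-join-free conjunctive queries~\cite{FGIM15}, and for binary conjunctive queries in which one symbol occurs twice and the others once~\cite{FGIM20}. Makhija and Gatterbauer~\cite{MG23} conjecture that a conjunctive query is hard precisely when it admits a finite gadget called an independent join path. Bodirsky, Semani\v{s}inov\'a, and Lutz~\cite{BSL24} study \emph{unions of conjunctive queries (UCQs)} by translating resilience into valued constraint satisfaction problems (VCSPs) over infinite domains. Under bag semantics they prove the dichotomy for incidence-acyclic UCQs and conjecture it for all UCQs; see~\cite{BS26} for digraph queries and~\cite{AGMM25} for regular path queries. For UCQs under set semantics, the question has remained open.

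The following example shows what is special about sets.

\begin{example}\label{expl:count}
Consider the query
\[\exists x,y\,\big(P(x)\wedge E(x,y)\big)\ \vee\ \exists x,y\,\big(P'(x)\wedge E(x,y)\big)\]
and a database containing $P(a)$ and $P'(a)$. We have to delete either these two facts or all edges that leave $a$. If there is one such edge, then every optimal solution keeps $P(a)$ and $P'(a)$. If there are two, then deleting $P(a)$ and $P'(a)$ is optimal. So optimal solutions can distinguish one successor from two, which the query itself cannot do. Under bag semantics this threshold is lost, since $P(a)$ may have any multiplicity. \demo
\end{example}

In this article we answer the dichotomy question for UCQs under set semantics in the negative. If $\mathrm P\neq\mathrm{NP}$, then there is a UCQ whose resilience problem is neither in P nor NP-hard (Theorem~\ref{thm:ladner}). Under the same assumption, neither tractability nor NP-completeness can be characterised by finite, checkable certificates (Theorem~\ref{thm:undec}). Under the Exponential Time Hypothesis we also obtain an infinite hierarchy of quasi-polynomial resilience problems (Theorem~\ref{thm:eth}). Our queries use no constants and no inequalities, and every fact may be deleted. They are proper unions; we do not settle the case of a single conjunctive query.

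The difficult part is the upper bound, which has to hold for every database. Here our argument resembles the two-step method that Bodirsky, Mamino, and Viola~\cite{BMV} developed for piecewise linear VCSPs: first pass to a finite-domain problem with the same optimum, and then exploit submodularity through the basic linear programming relaxation. Their finite sample depends only on the number of variables, and the relaxation solves the whole instance. Our finite-domain problem is computed from the database (Section~\ref{sect:finite}), and the relaxation leaves a remainder. We show that the size of this remainder can be prescribed by a Turing machine (Sections~\ref{sect:query} and~\ref{sect:wires}), and that a remainder of that size can encode vertex cover (Section~\ref{sect:lower}). The consequences are drawn in Section~\ref{sect:appl}, and Section~\ref{sect:concl} lists some open problems.

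Two further ingredients are borrowed. Running a machine on a grid found inside the input goes back to Feder and Vardi~\cite{FV98}, who showed in this way that monotone monadic SNP with inequalities has no dichotomy; for non-dichotomies among infinite-domain CSPs see~\cite{BG08,BBHS26}. The final diagonalisation is Impagliazzo's padding proof of Ladner's theorem~\cite{Lad75,AB09}. For resilience, two new obstacles have to be overcome. First, inequalities must be simulated by counting, as in Example~\ref{expl:count}, although the input is free to omit the facts that are counted; this is the purpose of Lemma~\ref{lem:four}. Second, a single reusable hardness gadget would make the problem NP-hard, however large the gadget is; Lemma~\ref{lem:lists} prevents such reuse.

\section{Resilience and Valued Constraint Satisfaction}
\label{sect:prelims}

\subsection{Resilience Problems}
We fix a countably infinite set $U$ of \emph{elements}. Let $\tau$ be a finite relational signature. A \emph{fact} is an expression $R(\bar a)$ where $R\in\tau$ and $\bar a$ is a tuple of elements of the appropriate length. A \emph{database} $\A$ is a finite set of facts, and $|\A|$ is their number.

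A \emph{conjunctive query} is an existentially quantified, non-empty conjunction of atoms $R(\bar x)$, where the variables in $\bar x$ need not be distinct. It is \emph{self-join-free} if no symbol occurs twice, and \emph{connected} if its atoms cannot be split into two non-empty sets without a common variable. A UCQ is a finite disjunction of conjunctive queries.

\begin{definition}
Let $\mu$ be a UCQ. The \emph{resilience} $\res(\mu,\A)$ is the least size of a set $D\subseteq\A$ such that $\mu$ is false in $\A\setminus D$. The problem $\RES(\mu)$ is to decide, given $\A$ and $u\in\mathbb N$, whether $\res(\mu,\A)\leq u$.
\end{definition}

Since $\mu$ is fixed, $\RES(\mu)$ is in NP.

\subsection{Submodular Cost Functions}
An instance $I$ of a VCSP over $\{0,1\}$ is a sum of cost functions $f\colon\{0,1\}^k\to\mathbb Q\cup\{+\infty\}$ applied to variables, and $\opt(I)$ denotes its minimum. We call $I$ \emph{quadratic} if it has at most one summand for each variable and one for each pair of variables, no other summands, and all summands are given by tables of integers. A cost function $f$ is \emph{submodular} if
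\[f(\min(a,b))+f(\max(a,b))\leq f(a)+f(b)\]
for all tuples $a$ and $b$.

Submodular cost functions have fully symmetric fractional polymorphisms of all arities (see~\cite[Section~7.1]{BMV}). By~\cite[Theorem~1]{KTZ15}, for every finite set of such functions the basic linear programming relaxation computes $\opt(I)$, in polynomial time. We use this through the following classical consequence. For a graph $G$ with vertex weights, $\vc(G)$ denotes the least weight of a vertex cover; weights are $1$ unless stated otherwise.

\begin{lemma}\label{lem:bip}
Given a bipartite graph with vertex weights in $\{1,2\}$ and a set $S$ of vertices, the least weight of a vertex cover containing $S$ can be computed in polynomial time.
\end{lemma}

\begin{proof}
Take a variable $\xi_v$ for each vertex $v$. Encode membership in the cover by $1$ on the first side and by $0$ on the second. An edge between $v$ on the first side and $v'$ on the second is then covered if, and only if, $\xi_{v'}\leq\xi_v$. This constraint, viewed as a cost function with values $0$ and $+\infty$, is submodular. The weights and the set $S$ are expressed by unary cost functions, which are always submodular.
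\end{proof}

\section{Compiling a Machine into a Query}
\label{sect:query}
An \emph{in-place machine} is a deterministic one-tape Turing machine $M$ that is started on $n\geq1$ cells and never leaves them. Initially the cells are blank, except that the first and the last carry end marks, and the head is on the first cell. We write $T_M(n)\in\mathbb N\cup\{\infty\}$ for the number of steps until $M$ halts. Since the tape alphabet is arbitrary, any computation on input $1^n$ that uses space $O(n)$ can be carried out by an in-place machine with polynomial overhead.

All our results are derived from the following theorem.

\begin{theorem}\label{thm:main}
From an in-place machine $M$ one can compute a union $\mu_M$ of connected self-join-free conjunctive queries, each with at most four atoms of arity at most seven, such that the following hold.
\begin{itemize}
\item[(a)] From a database $\A$ one can compute in polynomial time an integer $b$ and quadratic instances $I_1,\dots,I_k$, where $k\geq0$, such that
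\[\res(\mu_M,\A)=b+\opt(I_1)+\dots+\opt(I_k).\]
Each $I_j$ has table entries in $\{0,\dots,|\A|\}$ and at most $n_j$ variables, for some $n_j$ with $T_M(n_j)\leq|\A|$.
\item[(b)] From a graph $H$ with $n$ vertices and maximum degree at most three, where $T_M(n)<\infty$, one can compute in time polynomial in $n+T_M(n)$ a database $\A$ and an integer $b$ such that $\res(\mu_M,\A)=b+\vc(H)$.
\end{itemize}
\end{theorem}

In this section we fix $M$ and define $\mu_M$. Part (a) is proved in Sections~\ref{sect:finite} and~\ref{sect:wires}, and part (b) in Section~\ref{sect:lower}.

\subsection{Tableaux}
Let $\Sigma$ be the set of possible contents of a cell, that is, a tape symbol together with the state if the head is on the cell. We regard a halted configuration as its own successor. A \emph{tile} is a triple
\[t=(t_-,t_0,t_+)\in(\Sigma\cup\{\#\})\times\Sigma\times(\Sigma\cup\{\#\}),\]
which describes a cell and its two neighbours. It is \emph{left} if $t_-=\#$ and \emph{right} if $t_+=\#$. It \emph{overlaps} $t'$ if $(t_0,t_+)=(t'_-,t'_0)$. It is \emph{initial} if $t_0$ is the initial content of the cell, where the cell counts as first if $t$ is left and as last if $t$ is right. It is \emph{quiet} if $t_0$ contains no non-halting state. We write $\nxt(t)$ for the content of the middle cell after one step; this value is arbitrary if $t$ occurs in no configuration.

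A \emph{tableau} of width $n$ and height $h$ is an array of tiles $t_{i,j}$, for $1\leq i\leq h$ and $1\leq j\leq n$, such that
\begin{itemize}
\item each row starts with a left tile and ends with a right tile, and each tile overlaps the next one in its row;
\item the middle entry of $t_{i+1,j}$ is $\nxt(t_{i,j})$ for all $i<h$ and all $j$;
\item the tiles of row $1$ are initial, and those of row $h$ are quiet.
\end{itemize}
Row $i$ then describes the configuration after $i-1$ steps. Hence such a tableau exists if, and only if, $T_M(n)<h$.

\subsection{Records and Claims}
A \emph{place} is a pair $(c,a)$ with $c\in\{0,\dots,5\}$ and $a\in U$. It is a \emph{junction} if $c=0$ and a \emph{gate} otherwise. The numbers $1,\dots,5$ are called \emph{colours}.

Records will be arcs between places. The plan is that a path of records from one junction to another has to spell out a tableau, row by row. A record stores a tile together with seven elements:
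\begin{itemize}
\item names $x$ and $x'$ for the current position and the following one;
\item names $y$ and $y'$ for the corresponding positions of the next row;
\item names $z$ and $z'$ for the first positions of the current and the next row;
\item an element $d$, which will be constant along each column.
\end{itemize}

\begin{definition}\label{def:record}
There are two kinds of \emph{records}. A \emph{start record} $(c;z)$ consists of a colour $c$ and an element $z$. Its \emph{tail} is $(0,z)$ and its \emph{head} is $(c,z)$.

A \emph{tile record} $(c,t,F;\,x,x',y,y',z,z',d)$ consists of a colour $c$, a tile $t$, a set of flags $F\subseteq\{\fl{bottom},\fl{top},\fl{seen}\}$, and seven elements, subject to the following rules.
\begin{itemize}
\item[(T1)] If $\fl{bottom}\in F$ then $t$ is initial. If $\fl{top}\in F$ then $t$ is quiet.
\item[(T2)] If $t$ is left, then $x=z$ and $y=z'$; if moreover $\fl{seen}\in F$, then $d=z$.
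\item[(T3)] If $t$ is right, then $x'=z'$; if moreover $F$ contains \fl{bottom} or \fl{top}, then $\fl{seen}\in F$.
\end{itemize}
A tile record is called left or right if its tile is, and \emph{final} if it is right and $\fl{top}\in F$. Its tail is $(c,x)$. Its head is $(0,z)$ if it is final, and $(c,x')$ otherwise.
\end{definition}

The part of a record before the semicolon is its \emph{type}, and the rest is its \emph{tuple}. There are finitely many types. We write $t(r)$, $x(r)$, and so on for the components of a record $r$.

Every record makes a list of \emph{claims}, in an order that depends only on its type. A claim has a \emph{channel} and an \emph{address}, which is a gate. A record of colour $c$ makes the following claims.
\begin{center}
\begin{tabular}{lll}
\toprule
channel & address & made by\\
\midrule
\fl{out} & the tail & every tile record\\
\fl{in} & the head & every record that is not final\\
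\fl{up} & $(c,y)$ & every tile record without the flag \fl{top}\\
$c$ & $(c',x)$ & every tile record, once for each colour $c'\neq c$\\
\bottomrule
\end{tabular}
\end{center}
Claims of different records are different. Informally, a claim makes a prediction about the record that leaves its address.

\begin{definition}\label{def:agree}
Two claims \emph{agree} if they have the same address and different channels and, in the case that one is the \fl{out}-claim of a record $s$ and the other is a claim of a record $r$, the following holds.
\begin{itemize}
\item[(A1)] Suppose that the claim of $r$ has channel \fl{in}. If $r$ is a start record, then $s$ is left and has the flag \fl{bottom}. If $r$ is right, then $s$ is left. In the remaining case:
\begin{itemize}
\item $t(r)$ overlaps $t(s)$, and $r$ and $s$ have the same flags among \fl{bottom} and \fl{top};
\item $y(s)=y'(r)$, $z(s)=z(r)$, and $z'(s)=z'(r)$;
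\item if $s$ has the flag \fl{seen} and $r$ does not, then $d(s)=z(s)$.
\end{itemize}
\item[(A2)] If the claim of $r$ has channel \fl{up}, then $t(s)_0=\nxt(t(r))$ and $d(s)=d(r)$. Moreover, either both records are right, or neither is right and $x'(s)=y'(r)$.
\item[(A3)] If the channel of the claim of $r$ is a colour, then $d(s)=d(r)$. Moreover, either both records are right, or neither is right and $x'(s)=x'(r)$.
\end{itemize}
\end{definition}

\subsection{The Query}
The signature of $\mu_M$ has unary symbols $P_c$ and $P'_c$ for $c\in\{0,\dots,5\}$. For every type $\kappa$ and every position $i$ in its list of claims it has four symbols $L_{\kappa,i}$, $L'_{\kappa,i}$, $R_{\kappa,i}$, $R'_{\kappa,i}$. For every type $\kappa$ of tile records it has one more symbol $E_\kappa$. The arity of a symbol with index $\kappa$ is the length of the tuples of that type.

We now name some positive Boolean combinations of facts, which we call \emph{conditions}. For a place $p=(c,a)$ put
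\[\pi_p:=P_c(a)\vee P'_c(a).\]
Let $r$ be a record with type $\kappa$ and tuple $\bar a$, and let $\gamma$ be its $i$-th claim. The \emph{facts of $\gamma$} are $L:=L_{\kappa,i}(\bar a)$, $L':=L'_{\kappa,i}(\bar a)$, $R:=R_{\kappa,i}(\bar a)$, and $R':=R'_{\kappa,i}(\bar a)$. Put
\[\lambda_\gamma:=L\wedge L',\qquad \rho_\gamma:=R\wedge R',\qquad \nu_\gamma:=(L\vee L')\wedge(R\vee R').\]
If $r$ is a tile record, put $\varepsilon_r:=E_\kappa(\bar a)$. If $\gamma_1,\dots,\gamma_m$ are the claims of $r$, then the \emph{chain} of $r$ is the sequence
\[\pi_{\mathrm{tail}(r)},\ \lambda_{\gamma_1},\ \rho_{\gamma_1},\ \dots,\ \lambda_{\gamma_m},\ \rho_{\gamma_m},\ \varepsilon_r,\ \pi_{\mathrm{head}(r)},\]
where $\varepsilon_r$ is left out for start records. Viewed as a path, a chain has three edges for a start record and an even number of edges for a tile record.

\begin{definition}\label{def:query}
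The query $\mu_M$ is true in a database if, and only if, the database satisfies
\begin{itemize}
\item[(Q1)] two consecutive conditions in the chain of some record, or
\item[(Q2)] $\nu_\gamma$ and $\pi_p$, for some claim $\gamma$ with address $p$, or
\item[(Q3)] $\nu_\gamma$ and $\nu_\delta$, for some claims $\gamma$ and $\delta$ that agree.
\end{itemize}
\end{definition}

This is a UCQ of the form stated in Theorem~\ref{thm:main}. Indeed, fix the types of the records involved and the positions of the claims. Then each requirement in Definitions~\ref{def:record} and~\ref{def:agree} is either false or a conjunction of equalities between entries of the tuples, and equalities are expressed by identifying variables. Expanding the disjunctions in $\pi_p$ and $\nu_\gamma$ gives finitely many conjunctive queries with at most four atoms. They are connected and self-join-free; for (Q3) this holds because agreeing claims have a common address and different channels.

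\section{Passing to a Two-Element Domain}
\label{sect:finite}
Throughout this section and the next, we fix a database $\A$. We turn the computation of $\res(\mu_M,\A)$ into a weighted vertex cover problem, that is, into a VCSP over $\{0,1\}$.

For a place $p=(c,a)$, let $w(p)\in\{0,1,2\}$ be the number of facts among $P_c(a)$ and $P'_c(a)$ that belong to $\A$. Let $C(p)$ be the set of claims $\gamma$ with address $p$ such that $\nu_\gamma$ holds in $\A$. Let $\sigma(p)$ be the largest size of a subset of $C(p)$ in which no two claims agree. We call $p$ \emph{open} if $w(p)>\sigma(p)$. In this case $\sigma(p)\leq1$, and therefore
\begin{equation}\label{eq:open}
\text{if $p$ is open, then any two distinct claims in $C(p)$ agree.}
\end{equation}

\begin{definition}
The graph $G(\A)$ has a vertex $\pi_p$ of weight $w(p)-\sigma(p)$ for every open place $p$, and a vertex of weight $1$ for every condition of the form $\lambda_\gamma$, $\rho_\gamma$, or $\varepsilon_r$ that holds in $\A$. Two vertices are adjacent if they are consecutive in some chain. We also put
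\[b(\A):=\sum_p\Big(|C(p)|+\min\big(0,\,w(p)-\sigma(p)\big)\Big),\]
a sum over all places with finitely many non-zero terms.
\end{definition}

The aim of this section is the following proposition.

\begin{proposition}\label{prop:finite}
The graph $G(\A)$ and the number $b(\A)$ can be computed in polynomial time, and $\res(\mu_M,\A)=b(\A)+\vc(G(\A))$.
\end{proposition}

The proof rests on a property of the four facts of a claim. A database that satisfies $\lambda_\gamma$ and $\rho_\gamma$ necessarily satisfies $\nu_\gamma$. Nevertheless, the three conditions are deleted at the same cost as three unrelated facts.

\begin{lemma}\label{lem:four}
Let $Y\subseteq\{L,L',R,R'\}$ be a set of facts of a claim $\gamma$, and let $S\subseteq\{\lambda_\gamma,\rho_\gamma,\nu_\gamma\}$ be a set of conditions that hold in $Y$. If $|Y|=4$, assume that $S$ contains $\lambda_\gamma$ or $\rho_\gamma$. Then the least number of facts whose deletion from $Y$ falsifies all conditions in $S$ is $|S|$.
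\end{lemma}

\begin{proof}
If $\nu_\gamma\notin S$ this is clear, because $\lambda_\gamma$ and $\rho_\gamma$ are conjunctions of disjoint pairs of facts. So let $\nu_\gamma\in S$.

Suppose that $|Y|=4$. By symmetry we may assume that $\lambda_\gamma\in S$. To falsify $\nu_\gamma$ we must delete one of the two pairs entirely, and deleting $L$ and $L'$ also falsifies $\lambda_\gamma$. If $\rho_\gamma\in S$ as well, then both pairs must be hit, and exactly one more deletion is needed.

Suppose that $|Y|<4$. Since $\nu_\gamma$ holds, we may assume by symmetry that $Y=\{L,R\}$ or $Y=\{L,L',R\}$. If $S=\{\nu_\gamma\}$, we delete $R$. Otherwise $Y=\{L,L',R\}$ and $S=\{\lambda_\gamma,\nu_\gamma\}$. Then no single deletion falsifies both conditions, whereas deleting $L$ and $R$ does.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:finite}]
For the running time, only the computation of $\sigma(p)$ needs an argument. Two claims in $C(p)$ on different channels always agree unless one of the channels is \fl{out}. So a subset of $C(p)$ without agreeing claims uses at most one channel besides \fl{out}. On the claims of two channels the agreement relation is a bipartite graph, and its independence number can be computed by Lemma~\ref{lem:bip}.

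For the equation we use an auxiliary graph $\widehat G$. It has a vertex $\pi_p$ of weight $w(p)$ for every place $p$ with $w(p)>0$ or $C(p)\neq\emptyset$. It has a vertex of weight $1$ for every condition $\lambda_\gamma$, $\rho_\gamma$, $\nu_\gamma$, or $\varepsilon_r$ that holds in $\A$. Its edges are the pairs of vertices listed in (Q1), (Q2), and (Q3). We first show that
\[\res(\mu_M,\A)=\vc(\widehat G).\]
Note that two distinct conditions share a fact only if they belong to the same claim. Moreover, if all four facts of a claim $\gamma$ are in $\A$, then $\lambda_\gamma$ and $\rho_\gamma$ are adjacent. Hence Lemma~\ref{lem:four} applies, for each claim, to those of its conditions that lie in any given vertex cover.

If $\mu_M$ is false in $\A\setminus D$, then the vertices that are false in $\A\setminus D$ form a vertex cover. Falsifying $\pi_p$ takes $w(p)$ deletions and falsifying $\varepsilon_r$ takes one. Together with Lemma~\ref{lem:four}, this shows that the cover has weight at most $|D|$. Conversely, the same counts show that all conditions in a vertex cover can be falsified with as many deletions as the weight of the cover. Deletions never make a false condition true, so $\mu_M$ is false afterwards.

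Now we eliminate the vertices $\nu_\gamma$. For a place $p$, the vertices $\nu_\gamma$ with $\gamma\in C(p)$ are all adjacent to $\pi_p$, and their only other edges are those of the agreement relation on $C(p)$. If $\pi_p$ is not in the cover, then all of them must be. If $\pi_p$ is in the cover, then $|C(p)|-\sigma(p)$ of them are necessary and sufficient. So we may remove these vertices, add the constant $|C(p)|$, and change the weight of $\pi_p$ to $w(p)-\sigma(p)$. If the new weight is not positive, then some optimal cover contains $\pi_p$, and we may add this weight to the constant and remove $\pi_p$ as well. Doing this for all places yields the graph $G(\A)$ and the constant $b(\A)$.
\end{proof}

\section{Bounding the Non-Submodular Part}
\label{sect:wires}
In this section we show that $G(\A)$ is bipartite once the junctions are removed, and that many junctions can only be connected to each other in a very large database.

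A \emph{link} is a record whose entire chain consists of vertices of $G(\A)$. The tail and the head of a link are open. Every claim $\gamma$ of a link belongs to $C(p)$, where $p$ is its address, because $\lambda_\gamma$ and $\rho_\gamma$ imply $\nu_\gamma$. Claims on the same channel never agree. Hence~\eqref{eq:open}, applied to the channels \fl{out} and \fl{in}, shows that
\begin{equation}\label{eq:degree}
\text{a gate is the tail of at most one link and the head of at most one link.}
\end{equation}

\begin{definition}
A \emph{wire} is a sequence of links $r_0,\dots,r_\ell$ such that, for each $i<\ell$, the head of $r_i$ is a gate and equals the tail of $r_{i+1}$, and such that the tail of $r_0$ and the head of $r_\ell$ are junctions. These junctions are the \emph{ends} of the wire.
\end{definition}

In a wire, $r_0$ is a start record, $r_\ell$ is final, and the other records are tile records that are not final. All of them have the same colour. By~\eqref{eq:degree}, the records of a wire are pairwise distinct, and two wires with a common record are equal.

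Let $G^\circ$ be obtained from $G(\A)$ by removing the vertices $\pi_p$ for all junctions~$p$. We identify an open place $p$ with the vertex $\pi_p$.

\begin{lemma}\label{lem:components}
The graph $G^\circ$ is bipartite. If a connected component of $G^\circ$ is adjacent in $G(\A)$ to more than one junction, then it is adjacent to exactly two, and these are the ends of a wire.
\end{lemma}

\begin{proof}
Put all gates on the even side, and assign each inner member of a chain to a side by the parity of its distance from the head along the chain. This is consistent, because a chain whose tail is a gate has an even number of edges. So $G^\circ$ is bipartite.

An inner member of a chain belongs to no other chain. If a record is not a link, then its chain is interrupted in $G(\A)$, so its inner vertices form paths that are each attached by at most one edge to the rest of $G(\A)$. Consider a path between two distinct junctions whose inner vertices lie in a component $K$ of $G^\circ$. By what we just said, it is composed of whole chains of links. By~\eqref{eq:degree} these links all point in the same direction, so they form a wire. Again by~\eqref{eq:degree}, no other link touches a gate of this wire. Thus $K$ consists of the inner vertices of the path and of pendant paths at its gates, and no third junction is adjacent to $K$.
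\end{proof}

We divide the tile records of a wire into \emph{rows} by cutting after each right record. The \emph{list} of a row $s_1,\dots,s_n$ is the tuple $(d(s_1),\dots,d(s_n))$, and we say that the row \emph{begins at} $x(s_1)$.

\begin{lemma}\label{lem:tableau}
Consider a wire from $(0,u)$ to $(0,v)$. All its rows have the same list $(d_1,\dots,d_n)$, and $T_M(n)\leq|\A|$. The first row begins at $u$, the last row begins at $v$, and $u,v\in\{d_1,\dots,d_n\}$.
\end{lemma}

\begin{proof}
Let $h$ be the number of rows, and let $r_{i,j}$ be the $j$-th record of row $i$. By~\eqref{eq:open}, rule (A1) holds for any two consecutive records of the wire. Hence each row starts with a left record, and consecutive tiles in a row overlap. Also, the elements $z$ and $z'$ and the flags \fl{bottom} and \fl{top} are constant along each row. By (T2), throughout row $i$ we have
\[z=x(r_{i,1})\quad\text{and}\quad z'=y(r_{i,1}).\]
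Row $1$ has the flag \fl{bottom} and begins at $u$. Row $h$ has the flag \fl{top}, and it begins at $v$ since the head of its last record is $(0,z)$. No earlier row has the flag \fl{top}, because its last record would be final.

Let $i<h$. We prove by induction on $j$ that, as long as $r_{i,j}$ exists, so does $r_{i+1,j}$, and
\begin{equation}\label{eq:align}
x(r_{i+1,j})=y(r_{i,j}).
\end{equation}
For $j=1$, the element $x(r_{i+1,1})$ is the entry $x'$ of the last record of row $i$, which is $z'=y(r_{i,1})$ by (T3). Now suppose that~\eqref{eq:align} holds for $j$. Then the \fl{up}-claim of $r_{i,j}$ is addressed to the tail of $r_{i+1,j}$, which is open. By~\eqref{eq:open}, rule (A2) holds for these two records. So either both are right and both rows end here, or both rows continue and
\[x(r_{i+1,j+1})=x'(r_{i+1,j})=y'(r_{i,j})=y(r_{i,j+1}),\]
where the last equality comes from (A1). This completes the induction.

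It follows that all rows have the same length $n$, and that (A2) holds for all pairs $r_{i,j}$, $r_{i+1,j}$. In particular, all rows have the same list. Together with (T1) we obtain that the tiles $t(r_{i,j})$ form a tableau, so $T_M(n)<h$. The records $r_{i,j}$ are distinct and each has a fact of its own in $\A$, so $h\leq|\A|$.

Finally, let $i\in\{1,h\}$. By (T3), the last record of row $i$ has the flag \fl{seen}. The first record of the row with this flag satisfies $d=z$, by (T2) or (A1). Thus $x(r_{i,1})$ occurs in the list.
\end{proof}

We may therefore speak of the list of a wire.

\begin{lemma}\label{lem:lists}
Two wires with a common end have the same list.
\end{lemma}

\begin{proof}
Let $(0,u)$ be the common end. By Lemma~\ref{lem:tableau}, the wires have rows $r_1,r_2,\dots$ and $s_1,s_2,\dots$ that both begin at $u$. If the wires have the same colour, then $r_1=s_1$ by~\eqref{eq:degree}, and the wires are equal.

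Otherwise, let $c\neq c'$ be their colours, and suppose that $x(r_j)=x(s_j)$; this holds for $j=1$. Then $r_j$ makes a claim on channel $c$ addressed to $(c',x(r_j))$, which is the tail of $s_j$ and hence open. By~\eqref{eq:open} and (A3) we have $d(r_j)=d(s_j)$, and either both rows end here, or both continue and $x(r_{j+1})=x(s_{j+1})$. The statement follows by induction on $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(a)]
By Proposition~\ref{prop:finite} it suffices to express $\vc(G(\A))$ in the required form. Take a variable $\xi_p\in\{0,1\}$ for every open junction $p$, with $\xi_p=1$ meaning that $p$ is in the cover. No claim is addressed to a junction, so $p$ has weight $w(p)$. No two junctions are adjacent.

For a component $K$ of $G^\circ$, let $f_K(\xi)$ be the least weight of a vertex cover of $K$ that contains all neighbours in $K$ of the junctions $p$ with $\xi_p=0$. Then
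\begin{equation}\label{eq:kernel}
\vc(G(\A))=\min_\xi\Big(\sum_p w(p)\,\xi_p+\sum_K f_K(\xi)\Big).
\end{equation}
By Lemma~\ref{lem:components}, each $f_K$ depends on at most two variables, and if on two, then on the ends of a wire. Since $K$ is bipartite, the at most four values of $f_K$ can be computed by Lemma~\ref{lem:bip}.

Form the graph on the open junctions whose edges, possibly loops, join the ends of the wires. The minimum in~\eqref{eq:kernel} splits over the connected components of this graph. A junction that is not an end of any wire occurs only in unary summands. We minimise over these junctions directly, and add the result and all constant summands to $b(\A)$ to obtain $b$.

Each remaining component yields a quadratic instance, after adding up summands with the same variables. Its table entries are non-negative and bounded by the total weight of $G(\A)$, which is at most $|\A|$. By Lemma~\ref{lem:lists}, all wires of the component have the same list $(d_1,\dots,d_n)$. By Lemma~\ref{lem:tableau}, all its junctions are among $(0,d_1),\dots,(0,d_n)$, and $T_M(n)\leq|\A|$.
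\end{proof}

\begin{remark}
Set semantics enters through Lemma~\ref{lem:four} and through the bound $w(p)\leq2$ behind~\eqref{eq:open}. With multiplicities, a gate can be kept open whatever claims it receives, and the argument breaks down.
\end{remark}

\section{Encoding Vertex Cover}
\label{sect:lower}
We now show that the bound of the previous section is attained: given enough room for the tableaux, every graph of maximum degree three can be built from wires.

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(b)]
Let $v_1,\dots,v_n\in U$ be the vertices of $H$. Run $M$ to compute a tableau $(t_{i,j})$ of width $n$ and height $h:=T_M(n)+2$. Each edge of $H$ meets at most four others, so we can greedily assign colours from $\{1,\dots,5\}$ such that edges of equal colour are disjoint. For each vertex $v$, choose a tuple $X_v$ of length $n$ that consists of $v$ followed by $n-1$ fresh elements.

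Consider an edge of colour $c$, and orient it arbitrarily from $u$ to $v$. Choose an array of elements $a_{i,j}$, for $1\leq i\leq h+1$ and $1\leq j\leq n$, whose row $1$ is $X_u$, whose row $h$ is $X_v$, and whose other entries are fresh. As $h\geq2$, this is possible, and all entries are distinct. Let $a^+_{i,j}$ be the successor of $a_{i,j}$ when the array is read row by row, with $a^+_{h+1,n}$ arbitrary. To the edge we associate the start record $(c;u)$ and, for $i\leq h$ and $j\leq n$, the tile record
\[r_{i,j}:=\big(c,\,t_{i,j},\,F_{i,j};\ a_{i,j},\,a^+_{i,j},\,a_{i+1,j},\,a^+_{i+1,j},\,a_{i,1},\,a_{i+1,1},\,v_j\big).\]
Here $F_{i,j}$ contains \fl{bottom} exactly when $i=1$, \fl{top} exactly when $i=h$, and \fl{seen} exactly when $a_{i,1}\in\{v_1,\dots,v_j\}$. Rule (T1) holds because $(t_{i,j})$ is a tableau. The tile $t_{i,j}$ is left only for $j=1$ and right only for $j=n$, so (T2) and (T3) hold by construction; for the flag \fl{seen} in (T3), note that $a_{1,1}$ and $a_{h,1}$ are vertices of $H$.

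The database $\A$ consists of the following facts:
\begin{itemize}
\item $P_0(v)$ for each vertex $v$;
\item for each edge, with the notation above, $P_c(a_{i,j})$ and $P'_c(a_{i,j})$ for all $i\leq h$ and $j\leq n$;
\item for each record $r$ associated to an edge, the four facts of each of its claims, and $\varepsilon_r$ if $r$ is a tile record.
\end{itemize}
This gives $O(n^2h)$ facts.

We determine $C(p)$ for a gate $p=(c,a_{i,j})$ with $i\leq h$. Edges of equal colour have disjoint arrays. Hence $C(p)$ consists of
\begin{itemize}
\item the \fl{out}-claim of $r_{i,j}$;
\item the \fl{in}-claim of the record preceding $r_{i,j}$ in the row-by-row order, which is the start record if $i=j=1$;
\item the \fl{up}-claim of $r_{i-1,j}$, if $i>1$;
\item if $i\in\{1,h\}$, one claim for each other edge at the vertex $a_{i,1}$, made by a record in column $j$ on the channel given by the colour of that edge.
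\end{itemize}
These claims have pairwise different channels. Rules (A1) and (A2) follow directly from the definitions of $r_{i,j}$ and of a tableau. Rule (A3) holds because both records lie in column $j$ of a row built on the same tuple $X_{a_{i,1}}$. So any two of the claims agree. Thus $\sigma(p)=1$ and $w(p)=2$, and $p$ is open and has weight $1$ in $G(\A)$. Each junction $(0,v)$ with $v$ a vertex of $H$ also has weight $1$, and no other place is open.

Therefore $G(\A)$ has unit weights and is obtained from $H$ by replacing each edge by a path. The path consists of the chain of one start record and the chains of $nh$ tile records, so its length is odd. Subdividing an edge twice increases the vertex cover number by exactly one~\cite{Pol74}. Hence $\vc(G(\A))-\vc(H)$ is half the number of subdividing vertices, and the statement follows from Proposition~\ref{prop:finite}.
\end{proof}

\section{Consequences for the Classification Problem}
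\label{sect:appl}
We now apply Theorem~\ref{thm:main} to suitable machines. We use that vertex cover is NP-complete on graphs of maximum degree three~\cite{GJS76}, which we call \emph{subcubic}.

\subsection{An NP-Intermediate Resilience Problem}

\begin{theorem}\label{thm:ladner}
There is a UCQ $\mu$ such that, if $\mathrm P\neq\mathrm{NP}$, then $\RES(\mu)$ is neither in $\mathrm P$ nor NP-hard, even under polynomial-time Turing reductions.
\end{theorem}

The machine that we need comes from Impagliazzo's argument, as presented in~\cite[Section~3.3]{AB09}. We repeat it in order to check the space bound.

Let $M_1,M_2,\dots$ be a standard enumeration of Turing machines in which every machine occurs infinitely often. Put $\ell(1):=1$ and $\ell(n):=\max(1,\lfloor\log\log n\rfloor)$ for $n\geq2$. We define a function $g$ and a language $\mathcal V$ simultaneously.
\begin{itemize}
\item The language $\mathcal V$ consists of all triples $(H,k,1^m)$ where $H$ is a subcubic graph on $n\geq1$ vertices, given by its adjacency matrix, such that $\vc(H)\leq k$ and $m\geq n^{g(n)}$.
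\item The value $g(n)$ is the least $i<\ell(n)$ such that $M_i$ decides membership in $\mathcal V$ within $i(|e|+1)^i$ steps for all words $e$ with $|e|\leq\log n$. If there is no such $i$, then $g(n):=\ell(n)$.
\end{itemize}
This is well defined, since $g(n)$ depends only on values of $g$ at arguments at most $\log n$.

\begin{lemma}\label{lem:padding}
The function $g$ is computable in time polynomial in $n$ and in space $O(n)$. If $\mathrm P\neq\mathrm{NP}$, then $\mathcal V\notin\mathrm P$ and $g(n)$ tends to infinity.
\end{lemma}

\begin{proof}
To compute $g(n)$, first tabulate $g$ up to $\log n$, in increasing order and by the same procedure. Then examine the at most $2n$ words $e$ one at a time. Membership of $e$ in $\mathcal V$ is decided by brute force, in time polynomial in $n$ and space polynomial in $\log n$. Each simulation of a machine $M_i$ takes $2^{O((\log\log n)^2)}$ steps. This gives the stated bounds.

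Assume that $\mathrm P\neq\mathrm{NP}$. If $\mathcal V\in\mathrm P$, then some $M_i$ decides $\mathcal V$ within $i(|e|+1)^i$ steps on all words $e$. Then $g\leq i$, so the padding is polynomial and vertex cover on subcubic graphs is in P, a contradiction. If $g$ does not tend to infinity, then it takes some value $i$ infinitely often. For all large $n$ we have $i<\ell(n)$, so $M_i$ decides $\mathcal V$ in polynomial time, which we have just excluded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ladner}]
By Lemma~\ref{lem:padding}, there is an in-place machine $M$ that computes $g(n)$, counts to $n^{g(n)}$, and halts; the counter needs $O(\log n\log\log n)$ bits. Then $T_M(n)$ is at least $n^{g(n)}$ and at most polynomial in $n^{g(n)}$. Let $\mu:=\mu_M$, and assume that $\mathrm P\neq\mathrm{NP}$.

Given $(H,k,1^m)$, we can check whether $m\geq n^{g(n)}$ in polynomial time. If so, then $T_M(n)$ is polynomial in the input length. So Theorem~\ref{thm:main}\,(b) gives a polynomial-time reduction from $\mathcal V$ to $\RES(\mu)$, and $\RES(\mu)\notin\mathrm P$ by Lemma~\ref{lem:padding}.

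Since $g$ tends to infinity, the largest $n$ with $T_M(n)\leq N$ is $N^{o(1)}$. On databases with at most $N$ facts, each quadratic instance from Theorem~\ref{thm:main}\,(a) can therefore be written with $N^{o(1)}$ bits. Its optimum can be found by binary search, using a SAT oracle on formulas of length $N^{o(1)}$.

Suppose that $\RES(\mu)$ is NP-hard under Turing reductions. Composing the reductions, we can decide SAT on formulas of length at most $m$ in polynomial time with oracle calls to SAT on formulas of length at most $\sqrt m$, for all large $m$. Answer these calls recursively, and use brute force for small $m$. The resulting running time $\theta$ satisfies $\theta(m)\leq m^c\,\theta(\sqrt m)$ for some constant $c$ and all large $m$. Hence $\theta(m)=O(m^{2c})$, contradicting $\mathrm P\neq\mathrm{NP}$.
\end{proof}

\subsection{Quasi-Polynomial Resilience Problems}
The \emph{Exponential Time Hypothesis (ETH)} states that, for some $\delta>0$, 3-SAT with $n$ variables cannot be solved in time $O(2^{\delta n})$. It implies that vertex cover on subcubic graphs with $n$ vertices cannot be solved in time $2^{o(n)}$~\cite{IPZ01,JS99}. Under this hypothesis no diagonalisation is needed.

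\begin{theorem}\label{thm:eth}
For every integer $k\geq2$ there is a UCQ $\mu$ such that $\RES(\mu)$ can be solved in time $2^{O(\log^kN)}$ on inputs of length $N$ but, assuming ETH, not in time $2^{o(\log^kN)}$.
\end{theorem}

\begin{proof}
Let $M$ count to $2^{\lceil n^{1/k}\rceil}$, so that $T_M(n)=2^{\Theta(n^{1/k})}$, and let $\mu:=\mu_M$. The instances in Theorem~\ref{thm:main}\,(a) have $O(\log^kN)$ variables, and we solve them by brute force. Conversely, Theorem~\ref{thm:main}\,(b) turns a subcubic graph on $n$ vertices into an input of length $2^{O(n^{1/k})}$, within the same time bound. An algorithm with running time $2^{o(\log^kN)}$ would thus solve vertex cover on these graphs in time $2^{o(n)}$.
\end{proof}

\subsection{Recognising Tractable and Hard Queries}
One might still hope to recognise the queries at the two extremes. This is impossible as well.

\begin{theorem}\label{thm:undec}
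If $\mathrm P\neq\mathrm{NP}$, then neither the set of UCQs $\mu$ with $\RES(\mu)\in\mathrm P$ nor the set of UCQs $\mu$ with NP-complete $\RES(\mu)$ is recursively enumerable.
\end{theorem}

\begin{proof}
We reduce the complement of the halting problem to both sets. Let $M_0$ be a Turing machine, started on a blank one-way infinite tape.

Let $M^+$ simulate $M_0$ and enter an infinite loop if it runs out of cells. If $M_0$ does not halt, then $T_{M^+}(n)=\infty$ for all $n$. The algorithm of Theorem~\ref{thm:main}\,(a) then outputs no quadratic instance, so $\RES(\mu_{M^+})\in\mathrm P$. If $M_0$ halts, then $T_{M^+}(n)$ is bounded by a constant for all large $n$. We may add isolated vertices to a graph, so $\RES(\mu_{M^+})$ is NP-complete by Theorem~\ref{thm:main}\,(b).

Let $M^-$ simulate $n-1$ steps of $M_0$. If $M_0$ has halted by then, $M^-$ enters an infinite loop, and otherwise $M^-$ halts. If $M_0$ does not halt, then $T_{M^-}$ is polynomially bounded, and $\RES(\mu_{M^-})$ is NP-complete by Theorem~\ref{thm:main}\,(b). If $M_0$ halts, then $T_{M^-}(n)=\infty$ for all large $n$. The instances in Theorem~\ref{thm:main}\,(a) then have boundedly many variables, so $\RES(\mu_{M^-})\in\mathrm P$.
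\end{proof}

\begin{remark}
For any decidable notion of a finite hardness gadget, the queries that have a gadget are recursively enumerable. So, unless $\mathrm P=\mathrm{NP}$, no such notion captures NP-completeness for UCQs. In particular, the conjectured characterisation by independent join paths~\cite{FGIM20,MG23} cannot be extended from conjunctive queries to their unions under set semantics.
\end{remark}

\subsection{VCSPs without Repeated Summands}
Let $\B$ be a structure with a finite relational signature. In the \emph{unweighted Min-CSP} of $\B$ we are given a database $\A$ and a number $u$, and we ask for a map from the elements of $\A$ to $\B$ that violates at most $u$ facts. This is a $\{0,1\}$-valued VCSP in which no summand may be repeated. When repetitions are allowed, a dichotomy has been conjectured for reducts of finitely bounded homogeneous structures~\cite{BSL24,BBS24}. Our results show that repetitions are essential for this conjecture.

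\begin{corollary}
If $\mathrm P\neq\mathrm{NP}$, then some reduct of a finitely bounded homogeneous structure has an NP-intermediate unweighted Min-CSP.
\end{corollary}

\begin{proof}
For every union $\mu$ of connected conjunctive queries there is a reduct $\B$ of a finitely bounded homogeneous structure such that a finite structure maps homomorphically to $\B$ if, and only if, it does not satisfy $\mu$. This is the theorem of Cherlin, Shelah, and Shi~\cite{CSS99}, in the form given in~\cite[Section~4.3]{Bod21}. As in~\cite{BSL24}, the unweighted Min-CSP of $\B$ is then the same problem as $\RES(\mu)$. Apply this to the query from Theorem~\ref{thm:ladner}.
\end{proof}

\section{Conclusion and Outlook}
\label{sect:concl}
We have attached to every in-place machine a union of conjunctive queries whose resilience problem behaves like vertex cover padded by the running time of the machine. It follows that, unless $\mathrm P=\mathrm{NP}$, resilience for UCQs under set semantics admits neither a dichotomy nor an effective description of its tractable or its NP-complete cases.

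The main remaining question concerns a single conjunctive query with self-joins. Our construction needs the disjunction to combine (Q1), (Q2), and (Q3), and we do not know how to simulate it. It would also be interesting to know whether intermediate problems occur when all relations are unary or binary, or when the queries are incidence-acyclic. Our queries leave both classes because they compare several entries of two tuples at once. Finally, all intermediate problems that we obtain come from padding, and we leave open which other problems in NP are polynomial-time equivalent to a resilience problem.

\end{document}
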